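\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\bf\Large A short proof of the De Bruijn--Erd\H os theorem\\ for chordal graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
\vspace{-0.3cm}
{\small Beaudou, Bondy, Chen, Chiniforooshan, Chudnovsky, Chv\'atal,
Fraiman, and Zwols proved that a connected chordal graph on $n\ge 2$
vertices, viewed as a metric space, has either a line containing every
vertex or at least $n$ distinct lines. We give a simpler proof. It uses
only the existence of a simplicial vertex and a lemma on distances that
is read off a single chordless cycle.}

\section{Introduction}\label{sec.intro}

A classical fact of plane geometry says that
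\begin{itemize}
\item[(i)] {\em $n$ points that do not all lie on one line span $n$ or more lines.}
\end{itemize}
Erd\H os~\cite{E43} derived (i) from the Sylvester--Gallai theorem, and
De Bruijn and Erd\H os~\cite{DE48} extended it to set systems.

Statement (i) makes sense in any metric space. Following
Menger~\cite{Men}, say that $b$ lies {\em between\/} $a$ and $c$, in
symbols $[abc]$, if these points are distinct and
\[
\dist(a,b)+\dist(b,c)=\dist(a,c).
\]
The {\em line\/} determined by distinct points $a$ and $b$ is
\[
\overline{ab}=\{a,b\}\cup\{c:\ [cab]\text{ or }[acb]\text{ or }[abc]\},
\]
and a line is {\em universal\/} if it is the whole space. Chen and
Chv\'atal~\cite{CC08} asked:
\begin{itemize}
\item[(ii)] {\em Must a metric space with $n\ge 2$ points and no universal
line have at least $n$ lines?}
\end{itemize}
The history of this question is told in~\cite{Chv}.
Huang~\cite{Hua} showed that
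\begin{itemize}
\item such a space has $\Omega(n^{2/3})$ lines.
\end{itemize}

A connected graph is a metric space under its shortest-path distance,
and there $[abc]$ means that some shortest path from $a$ to $c$ has $b$
in its interior. A graph is {\em chordal\/} if all its chordless cycles
are triangles. Beaudou et al.~\cite{BBC} answered (ii) for these graphs.

\begin{theorem}\label{main}
If a connected chordal graph with $n\ge 2$ vertices has no universal
line, then it has at least $n$ distinct lines.
\end{theorem}

\noindent Longer arguments have since answered (ii) for
\begin{itemize}
\item graphs built from chordal graphs by substitution and by gluing at
vertices~\cite{AMRZ};
\item graphs with no induced house and no induced cycle of length five
or more~\cite{ABMZ};
\item {\em locally connected\/} graphs, in which the neighbours of each
vertex induce a connected subgraph~\cite{MPZ}.
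\end{itemize}

Our purpose is to simplify the proof of Theorem~\ref{main}. We keep the
plan of~\cite{BBC}, which is to count the lines through a simplicial
vertex $s$; the difficulty is to exclude $\overline{sx}=\overline{sy}$.
In~\cite{BBC} this takes two lemmas. The first shows that $x$ or $y$ is
a cut vertex, by way of a minimal separator, two chordless paths, a
common neighbour of two vertices of the separator, and a distance
computation for each of two auxiliary vertices. The second obtains a
universal line from the cut vertex by a case analysis. The proof
in~\cite{AMRZ} quotes the first lemma. Matamala, Pe\~na, and
Zamora~\cite[Lemma 4]{MPZ} shorten that lemma for locally connected
graphs, and thus for $2$-connected chordal graphs. They replace the
separator by a path among the neighbours of $x$, but still track two
auxiliary vertices, and they do not treat graphs with cut vertices.

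We replace both lemmas by one argument. The common line
$\overline{sx}=\overline{sy}$ is plainly contained in $\overline{xy}$,
and a single vertex contradicts this inclusion: any neighbour of $x$ at
the same distance from $y$ as $x$. Such a neighbour comes straight from
chordality once distances are measured from $y$, whereas
\cite{BBC,MPZ} start from distances to $s$. Besides the plan, we borrow
from~\cite{BBC} the device of joining $s$ to $y$ by two shortest paths
through a third vertex. The chordless cycle in Lemma~\ref{lem} is a
variant of the standard one used to show that $2$-connected chordal
graphs are locally connected (see~\cite[Section 1]{MPZ}).

All graphs are finite, and undefined terms are as in~\cite{BM}.

\section{The proof}\label{sec.proof}

\begin{lemma}\label{lem}
Suppose that $[sxy]$ in a connected chordal graph $G$. If some walk from
$s$ to $y$ avoids $x$, then $x$ has a neighbour $w$ with
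$\dist(w,y)=\dist(x,y)$.
\end{lemma}

\begin{proof}
Call a neighbour of $x$ {\em near\/} if it is closer to $y$ than $x$ is,
and {\em far\/} otherwise. A shortest path from $s$ to $y$ through $x$
enters $x$ from a far neighbour and leaves it for a near one; the rest
of this path and the given walk connect these two neighbours in $G-x$.
Among all paths in $G-x$ from a far neighbour to a near neighbour, take
a shortest one, say from $w$ to $v$. It has no chord and no interior
vertex adjacent to $x$, so it forms a chordless cycle with $x$. Hence
$w$ is adjacent to $v$, and $\dist(w,y)\le \dist(v,y)+1=\dist(x,y)$.
Equality holds because $w$ is far.
\end{proof}

The one result we quote is due to Dirac~\cite{D}: every nonempty chordal
graph has a {\em simplicial\/} vertex, that is, a vertex whose
neighbours form a clique.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $s$ be a simplicial vertex and put $h(v)=\dist(s,v)$. No shortest
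path has $s$ in its interior, so for all vertices $v$ and all $z\ne s$,
\begin{equation}\label{eq}
v\in\overline{sz}\quad\Longleftrightarrow\quad \dist(v,z)=|h(v)-h(z)|.
\end{equation}
Some line misses $s$: take any $z\neq s$ and any
$t\notin\overline{sz}$; then $s\notin\overline{zt}$. It therefore
suffices to show that the $n-1$ lines $\overline{sz}$ are distinct.

Suppose that $\overline{sx}=\overline{sy}=L$, where $x\ne y$ and
$h(x)\le h(y)$. As $y\in\overline{sx}$, we get $\dist(x,y)=h(y)-h(x)$
from (\ref{eq}), and so $[sxy]$. For each $v\in L$, again by (\ref{eq}),
the distances among $v,x,y$ equal the distances among the real numbers
$h(v),h(x),h(y)$. Hence
\[
L\subseteq\overline{xy}.
\]

Take a vertex $u\notin\overline{xy}$. A shortest path from $s$ to $u$
avoids $x$ because $u\notin L=\overline{sx}$, and a shortest path from
$u$ to $y$ avoids $x$ because $u\notin\overline{xy}$. By
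Lemma~\ref{lem}, $x$ has a neighbour $w$ with $\dist(w,y)=\dist(x,y)$.
The distances among $w,x,y$ are $1,j,j$ for some $j\ge1$, and so
$w\notin\overline{xy}$. Yet $w\in L$. Indeed, if $h(w)>h(x)$, then
$[sxw]$. If $h(w)\le h(x)$, then
$h(w)+\dist(w,y)\le h(x)+\dist(x,y)=h(y)$, so $w$ lies on a shortest
path from $s$ to $y$. This contradicts $L\subseteq\overline{xy}$.
\end{proof}

\section{Related theorems}\label{sec.conc}

Chordality was used only to supply the vertex $s$ and to prove
Lemma~\ref{lem}. The same proof therefore shows that
\begin{itemize}
\item a connected graph with $n\ge2$ vertices has a universal line or at
least $n$ lines, provided that it has a simplicial vertex and each of
its blocks is locally connected.
\end{itemize}
Only Lemma~\ref{lem} needs checking. The far and near neighbours found
at the start of its proof lie on a cycle with $x$, and hence in one
block with $x$. They are thus joined by a path consisting of neighbours
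of $x$. Some edge of this path joins a far neighbour $w$ to a near
neighbour $v$, and the proof ends as before.

\medskip

For chordal graphs, Lemma~\ref{lem} also follows at once from another
theorem of Dirac~\cite{D}:
\begin{itemize}
\item in a chordal graph, every inclusion-minimal set separating two
given nonadjacent vertices is a clique.
\end{itemize}
The vertices at distance $\dist(x,y)$ from $y$ separate $s$ from $y$. A
minimal separating subset of them contains $x$, since $[sxy]$, and it
contains a second vertex $w$, since some walk from $s$ to $y$ avoids
$x$. By Dirac's theorem, $w$ is adjacent to $x$. This is the separator
argument of~\cite{BBC} with the centre of the sphere moved from $s$ to
$y$; after that move, no common neighbour of $w$ and $x$ is needed.

\end{document}
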